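# Generators and Relations of Canonical Rings of Irregular Surfaces

Claude

*Autonomous unpublished manuscript*

**Introduction**

1. **Background material**
2. **Two examples and a general result**
3. **Some lemmas on a double complex**
4. **Degree five on surfaces without an Albanese pencil**
5. **Degree five on surfaces with an Albanese pencil**
6. **Generators and relations of the canonical ring**
7. **Open questions**

## Introduction

This article gives sharp bounds for the degrees of the generators and relations of the canonical ring of an irregular surface.

Let $S$ be a minimal complex surface of general type, with canonical divisor $K$, geometric genus $p_g$ and irregularity $q$. Its canonical ring is
$$R=\bigoplus_{n\ge 0}R_n,\qquad R_n=H^0(S,nK).$$
We say that $R$ is *generated in degree $\le a$* if $R_1,\dots,R_a$ generate it as a $\mathbb C$-algebra. We say that it is *related in degree $\le b$* if the ideal of relations among a minimal set of homogeneous generators is generated in degrees $\le b$.

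Our main result (Theorem 6.1) is the following.

*Assume that $K^2\ge5$, or that $q>0$ and $p_g\ge2$. Then $R$ is generated in degree $\le4$ and related in degree $\le8$.*

Nothing is assumed about the system $|K|$, which may have fixed components and only non-reduced members. Both bounds are attained by irregular surfaces with arbitrarily large $K^2$. The only irregular surfaces not covered have $p_g=q=1$ and $K^2\in\{2,3,4\}$. For $K^2=2$ the conclusion is false. We leave the cases $K^2=3,4$ undecided.

The problem goes back to Mumford's proof that $R$ is finitely generated [Mu] and to Bombieri's work on pluricanonical maps [Bo]. Effective bounds for the generators were obtained by Ciliberto [Ci] and, when $|K|$ is base-point-free, by Green [G1]. Mendes Lopes [ML] treated the surfaces with $p_g=0$. Konno [K] refined the results of Ciliberto and Green and bounded the relations as well. For regular surfaces with $K^2\ge5$ the bounds $4$ and $8$ are known from these works, and we claim nothing new there. For irregular surfaces, with no hypothesis on $|K|$, the best bounds that we know in the literature are $5$ for the generators and $10$ for the relations (see [Ci], [K]).

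We work with Green's Koszul cohomology [G2]. By his duality argument, the obstruction to writing an element of $R_5$ in terms of $R_2R_3$ has two parts. One is a Koszul cohomology group of the bicanonical map. The other is an alternating form on $R_2$ with values in $H^1(\mathcal O_S)$, and it is this part that makes irregular surfaces harder.

In Section 3 we use the Koszul complex of $R_1\oplus R_2$ in place of that of $R_2$. This turns the whole obstruction into a family of principal parts of functions along the fixed part of $|K|$. In Section 4 we see that these vanish unless the Albanese image of $S$ is a curve. In Section 5 we treat that case. The polar divisor of the principal parts is nef and imposes very few conditions on $|2K|$, and the connectedness of canonical divisors shows that this can happen only when $p_g=q=1$ and $K^2\le 4$.

## 1. Background material

**Convention.** Throughout, $S$ is a smooth minimal projective surface of general type over $\mathbb C$, and $\chi=1-q+p_g$.

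**(1.1)** We use the following standard facts, for which see [BHPV].

- $H^1(nK)=0$ for $n\ne0,1$, and $R_n^*=H^2((1-n)K)$.
- $h^0(2K)=K^2+\chi$ and $\chi\ge1$. In particular $p_g\ge q$.
- $K\cdot A+A^2$ is even for every divisor $A$.
- Canonical divisors are $2$-connected. That is, if $A+A'\in|K|$ with $A,A'$ effective and nonzero, then $A\cdot A'\ge2$.

**Theorem 1.2.** *If $K^2\ge5$ or $p_g>0$, then $|2K|$ is base-point-free.*

*Proof.* This combines [R], [F] and [CC]. ∎

**Theorem 1.3.** *If $q>0$, then $K^2\ge2p_g$.*

*Proof.* See [D]. ∎

We say that $S$ has an *Albanese pencil* if the image of its Albanese map is a curve. This curve $B$ is then smooth of genus $q$. The map $f:S\to B$ has connected fibers, and every holomorphic $1$-form on $S$ is pulled back from $B$. We write $F$ for a general fiber and $g\ge2$ for its genus. An effective divisor is *vertical* if it is contained in a union of fibers.

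**Theorem 1.4 (Arakelov).** *If $S$ has an Albanese pencil, then $K-f^*K_B$ is nef. In particular $K^2\ge8(g-1)(q-1)$.*

*Proof.* See [Be2]. ∎

**Theorem 1.5 (Green).** *Let $L$ and $M$ be line bundles on $S$ with $H^0(M\otimes L^{-1})=0$, and let $V=H^0(L)$. If $h^0(M)\le p$, then the Koszul map*
$$\textstyle\bigwedge^pV\otimes H^0(M)\longrightarrow\bigwedge^{p-1}V\otimes H^0(M\otimes L)$$
*is injective.*

*Proof.* See [G2], Theorem 3.a.1. ∎

**Theorem 1.6 (Mendes Lopes).** *If $p_g=0$ and $|2K|$ is base-point-free, then $R$ is generated in degree $\le4$.*

*Proof.* See [ML]. ∎

## 2. Two examples and a general result

We first show that the bounds of Theorem 6.1 cannot be lowered and that some exceptions are necessary. Then we reduce the theorem to a statement about $R_5$.

**Observation 2.1.** *Assume that $|2K|$ is base-point-free and that $R$ has a minimal generator $y$ of degree $m>2$. Then $R$ has a minimal relation of degree at least $2m$.*

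Indeed, in a minimal presentation no relation of degree less than $2m$ contains a pure power of $y$. If such relations sufficed, sending the other generators to $0$ would give a surjection $R\to\mathbb C[y]$ that kills $R_2$. This is impossible, since $R/R_2R$ has finite dimension.

**(2.2)** Our first example is a surface whose canonical map is composed with a pencil, of the kind studied in [Be1]. Let $F$ be the genus $2$ curve $y^2=t^6+1$, with the involution $\sigma(t,y)=(-t,y)$. Its canonical ring is $\mathbb C[a,b,w]/(w^2-a^6-b^6)$, where
$$a=dt/y,\qquad b=t\,dt/y,\qquad w=(dt)^3/y^2 .$$
The involution $\sigma$ fixes $b$ and changes the signs of $a$ and $w$.

Let $H$ be a hyperelliptic curve of genus $h\ge2$, with hyperelliptic involution $\tau$. The quotient $(F\times H)/(\sigma,\tau)$ has only nodes and has ample canonical class. Its minimal resolution $S$ has $q=1$, $p_g=h$ and $K^2=4(h-1)$. The space $R_n$ is the invariant part of $H^0(nK_F)\otimes H^0(nK_H)$. In particular $R_1=a\otimes H^0(K_H)$.

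Grade $R$ modulo $2$ by the exponent of $w$. Since $R_1$ and $R_2$ are even, the odd part of $R_1R_3+R_2R_2$ lies in $aw\otimes H^0(4K_H)$. But $R_4$ contains $bw\otimes c$ for every $\tau$-anti-invariant $c\in H^0(4K_H)$, and these $c$ form a space of dimension $3h-4>0$. So $R$ needs a generator of degree $4$. By Observation 2.1 it also needs a relation of degree at least $8$.

**(2.3)** Now let $S$ be a surface with $p_g=q=1$ and $K^2=2$. Such surfaces are described in [Ca]. Write $R_1=\langle x\rangle$ and $R_2=\langle x^2,s,t\rangle$, and let $C$ be the divisor of $x$. By Theorem 1.2, $s$ and $t$ have no common zero on $C$. They give an exact sequence
$$0\to\mathcal O_C(K)\to\mathcal O_C(3K)^{\oplus2}\to\mathcal O_C(5K)\to0 .$$

By (1.1), $H^1(\mathcal O_C(3K))=0$ and $R_5$ surjects onto $H^0(\mathcal O_C(5K))$. Under Serre duality, the map $x:H^1(\mathcal O_S)\to H^1(K)$ is an alternating form on a space of dimension one, so it is zero. Hence $H^1(\mathcal O_C(K))\ne0$. It follows that $R_1R_4+R_2R_3$ does not surject onto $H^0(\mathcal O_C(5K))$, so $R$ needs a generator of degree $5$.

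The next result shows that degree $5$ is the only difficulty.

**Proposition 2.4.** *Assume that $|2K|$ is base-point-free, that $h^0(2K)\ge5$ and that $K^2\ge q+2$. If $R_5=R_1R_4+R_2R_3$, then $R$ is generated in degree $\le4$ and related in degree $\le8$.*

Put $V=R_2$ and $T=\operatorname{Sym}V$, with $V$ in degree $2$. The proof needs the following lemma, which is an instance of Green's duality argument (compare [G2] and [K]).

**Lemma 2.5.** *Assume that $|2K|$ is base-point-free, that $h^0(2K)\ge5$ and that $K^2\ge q+2$. Then $(R/VR)_n=0$ for $n\ge6$, and $\operatorname{Tor}_1^T(R,\mathbb C)_n=0$ for $n\ge9$.*

*Proof.* Let $v=\dim V$. The Koszul complex of sheaves with terms $\bigwedge^iV^*\otimes\mathcal O_S((2i+1-n)K)$ is exact. So the spectral sequence
$$E_1^{i,j}=\textstyle\bigwedge^iV^*\otimes H^j((2i+1-n)K)$$
converges to zero. By Serre duality, $E_2^{i,2}$ is dual to $\operatorname{Tor}_i^T(R,\mathbb C)_n$. It vanishes whenever $E_2^{i+2,1}$ and $E_2^{i+3,0}$ do.

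Let $i\in\{0,1\}$. By (1.1), $E_1^{i+2,1}=0$ for $n\ge2i+6$. Moreover
$$E_1^{i+3,0}=\textstyle\bigwedge^{i+3}V^*\otimes R_{2i+7-n},$$
which is zero for $n\ge2i+8$. For $n=2i+7$, the group $E_2^{i+3,0}$ is the kernel of $\bigwedge^{i+3}V^*\to\bigwedge^{i+4}V^*\otimes V$. This kernel is zero because $v\ge i+4$.

There remains the case $i=0$, $n=6$. Here $E_2^{3,0}$ is identified with the kernel of
$$\textstyle\bigwedge^{v-3}V\otimes R_1\longrightarrow\bigwedge^{v-4}V\otimes R_3 .$$
The inequality $K^2\ge q+2$ is equivalent to $p_g\le v-3$. So the kernel is zero by Theorem 1.5. ∎

**(2.6)** *Proof of Proposition 2.4.* The statement on generators follows from Lemma 2.5 and the hypothesis on $R_5$.

Let $P=\operatorname{Sym}(R_1\oplus\dots\oplus R_4)$. Let $R'$ be the quotient of $P$ by the ideal generated by the relations of $R$ of degree $\le8$. Let $J$ be the kernel of $R'\to R$, so that $J_n=0$ for $n\le8$. It suffices to prove that $J=0$, since eliminating redundant generators does not raise the degrees of the relations.

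The algebra $A=R'/VR'$ is generated in degree $\le4$, and $A_6=A_7=A_8=0$ by Lemma 2.5. Take a monomial of degree $\ge6$ in the generators and list its factors by decreasing degree. The first partial product of degree $\ge6$ has degree $\le8$. Otherwise a factor of degree $4$ would follow a partial product of degree $5$, although all the earlier factors have degree $4$. Hence $A_n=0$ for all $n\ge6$.

In the exact sequence
$$\operatorname{Tor}_1^T(R,\mathbb C)_n\to(J/VJ)_n\to A_n$$
both outer terms vanish for $n\ge9$. Thus $J=VJ$, and so $J=0$. ∎

## 3. Some lemmas on a double complex

In Sections 3, 4 and 5 we assume that $p_g>0$, so that $|2K|$ is base-point-free. We fix a class
$$\xi\in H^2(-4K)=R_5^*$$
that annihilates $R_1R_4+R_2R_3$. Our goal is to show that $\xi=0$. The letters $x,y,z$ denote elements of $R_1$, and $s,t,u$ denote elements of $R_2$.

**(3.1)** Let $\mathcal G=R_1\otimes\mathcal O_S(-K)\oplus R_2\otimes\mathcal O_S(-2K)$. Let $C^{i,j}$ be the space of smooth $(0,j)$-forms with values in $\bigwedge^i\mathcal G^*\otimes\mathcal O_S(-4K)$. An element $c\in C^{i,j}$ is an alternating multilinear function of $i$ homogeneous elements of $R_1\oplus R_2$. Its value $c(a_1,\dots,a_i)$ is a $(0,j)$-form with values in $(\sum\deg a_k-4)K$. The Koszul differential
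$$(\delta c)(a_0,\dots,a_i)=\sum_k(-1)^ka_k\,c(a_0,\dots,\widehat{a_k},\dots,a_i)$$
commutes with $\bar\partial$. Since $\mathcal G\to\mathcal O_S$ is surjective, each complex $0\to C^{0,j}\to C^{1,j}\to\cdots$ is exact.

Represent $\xi$ by $\tilde\xi\in C^{0,2}$. By Serre duality, our assumption says that $a\xi=0$ for all $a$ in $R_1$ or $R_2$. So
$$\delta\tilde\xi=\bar\partial\eta\qquad\text{for some }\eta\in C^{1,1}.$$
Then $\delta\eta$ is $\bar\partial$-closed, and its values define classes in $H^1(-2K)$, $H^1(-K)$ and $H^1(\mathcal O_S)$. The first two groups are zero. By Hodge theory we can therefore write
$$\delta\eta=\beta-\bar\partial\varphi,\qquad\beta\in C^{2,1},\quad\varphi\in C^{2,0},$$
where $\beta$ vanishes if one of its arguments lies in $R_1$, and each $\beta(s,t)$ is the conjugate of a holomorphic $1$-form.

Put $\gamma=\delta\varphi\in C^{3,0}$. Then $\delta\gamma=0$ and $\bar\partial\gamma=\delta\beta$. The second equation gives
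$$\bar\partial\gamma(x,s,t)=x\,\beta(s,t).\tag{3.1.1}$$
It also shows that $\gamma(x,y,z)$ and $\gamma(x,y,s)$ are holomorphic sections of $-K$ and $\mathcal O_S$ respectively. So the former is zero and the latter is a constant. The equation $\delta\gamma=0$ now gives
$$x\gamma(y,z,s)-y\gamma(x,z,s)+z\gamma(x,y,s)=0,\tag{3.1.2}$$
$$x\gamma(y,s,t)-y\gamma(x,s,t)+s\gamma(x,y,t)-t\gamma(x,y,s)=0,\tag{3.1.3}$$
$$x\gamma(s,t,u)=s\gamma(x,t,u)-t\gamma(x,s,u)+u\gamma(x,s,t).\tag{3.1.4}$$

**Lemma 3.2.** *If $\beta\ne0$, then $S$ has an Albanese pencil.*

*Proof.* Suppose that $\beta(s,t)=\bar\alpha$ for a nonzero holomorphic $1$-form $\alpha$. Let $\alpha'$ be any holomorphic $1$-form, and put $x=\alpha\wedge\alpha'\in R_1$. View $\gamma(x,s,t)$ as a smooth $(2,0)$-form. Since $\bar\alpha'$ is closed, (3.1.1) gives
$$x\wedge\bar x=x\wedge\bar\alpha\wedge\bar\alpha'=\pm\,d\big(\gamma(x,s,t)\wedge\bar\alpha'\big).$$
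By Stokes' theorem, $x=0$. So all holomorphic $1$-forms are proportional to $\alpha$ at a general point, and the Albanese map has rank one. ∎

**Lemma 3.3.** *If $(K^2,p_g,q)\ne(1,2,0)$, then $\gamma(x,y,s)=0$ for all $x,y,s$.*

*Proof.* Suppose that $\gamma(x,y,s)=1$. Then $x$ and $y$ are independent, and by (3.1.2) they span $R_1$. Thus $p_g=2$, $q\le2$ and $\chi=3-q$.

Let $W$ be the space of those $t\in R_2$ for which $\gamma(x,y,t)=0$ and $\beta(s,t)=0$. For $t\in W$, the sections $\gamma(x,s,t)$ and $\gamma(y,s,t)$ are holomorphic by (3.1.1). Then (3.1.3) shows that $t\in\langle x^2,xy,y^2\rangle$. So $\dim W\le3$.

If $\beta=0$, then $W$ has codimension $1$ in $R_2$, so $K^2\le1+q$. By Theorem 1.3 this forces $q=0$ and $K^2=1$, which we have excluded.

If $\beta\ne0$, then $W$ has codimension at most $1+q$, so $K^2\le1+2q$. For $q=1$ this contradicts Theorem 1.3. For $q=2$ it contradicts Lemma 3.2 and Theorem 1.4. ∎

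Let $Z_0$ be the fixed part of $|K|$, possibly zero. We regard the sections of $\mathcal O_S(Z_0)/\mathcal O_S$ as principal parts of meromorphic functions. Since $h^0(\mathcal O_S(Z_0))=1$, the connecting homomorphism
$$H^0(\mathcal O_S(Z_0)/\mathcal O_S)\longrightarrow H^1(\mathcal O_S)\tag{3.3.1}$$
is injective.

**Lemma 3.4.** *Assume that $(K^2,p_g,q)\ne(1,2,0)$. There is an alternating bilinear map $\nu:R_2\times R_2\to H^0(\mathcal O_S(Z_0)/\mathcal O_S)$ with the following properties.*

*3.4.1. For all $s,t,u$, we have $s\nu(t,u)-t\nu(s,u)+u\nu(s,t)=0$ in $\mathcal O_S(2K+Z_0)/\mathcal O_S(2K)$.*

*3.4.2. If $\beta(s,t)$ is $\bar\partial$-exact on an open set $\Omega$, then $\nu(s,t)|_\Omega$ is the principal part of a meromorphic function on $\Omega$.*

*3.4.3. If $\nu=0$, then $\xi=0$.*

*Proof.* By Lemma 3.3 and (3.1.3), $x\gamma(y,s,t)=y\gamma(x,s,t)$. Let $S^\circ$ be the complement of the base locus of $|K|$. On $S^\circ$ there is then a smooth function $\psi(s,t)$, bilinear and alternating in $s$ and $t$, such that
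$$\gamma(x,s,t)=x\,\psi(s,t)\qquad\text{for all }x\in R_1 .$$
By (3.1.1) and (3.1.4), on $S^\circ$ we have
$$\bar\partial\psi(s,t)=\beta(s,t),\qquad\gamma(s,t,u)=s\psi(t,u)-t\psi(s,u)+u\psi(s,t).\tag{3.4.4}$$

Suppose that $\beta(s,t)=\bar\partial h$ on an open set $\Omega$. For every $x$, the section $\gamma(x,s,t)-xh$ is holomorphic on $\Omega$, and it equals $x(\psi(s,t)-h)$ on $\Omega\cap S^\circ$. Thus $\psi(s,t)-h$ is meromorphic on $\Omega$. Its polar divisor is contained in every canonical divisor, hence in $Z_0$.

Such open sets cover $S$, and $h$ is unique up to a holomorphic function. So the principal parts of the functions $\psi(s,t)-h$ glue to a global section $\nu(s,t)$. This defines $\nu$ and proves 3.4.2.

By (3.4.4), the expression in 3.4.1 is locally the principal part of a meromorphic section that agrees with a smooth one on a dense open set. Such a section is holomorphic, which proves 3.4.1.

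Finally, assume that $\nu=0$. Then every $\psi(s,t)$ extends smoothly to $S$. Regard $\psi$ as an element of $C^{2,0}$ that vanishes when one argument lies in $R_1$. Then $\delta\psi=\gamma=\delta\varphi$ and $\bar\partial\psi=\beta$. By exactness, $\psi-\varphi=\delta\theta$ for some $\theta\in C^{1,0}$. Hence
$$\delta\eta=\bar\partial(\psi-\varphi)=\delta\bar\partial\theta,$$
so $\eta-\bar\partial\theta=\delta\zeta$ for some $\zeta\in C^{0,1}$. Then $\delta\tilde\xi=\bar\partial\eta=\delta\bar\partial\zeta$. Since $\delta$ is injective on $C^{0,2}$, we get $\tilde\xi=\bar\partial\zeta$. ∎

## 4. Degree five on surfaces without an Albanese pencil

The lemmas of Section 3 already settle every case in which the Albanese image is not a curve. The regular case of the next statement is known ([Ci], [K]), and we include it because the proof is the same.

**Proposition 4.1.** *Assume that $p_g>0$, that $S$ has no Albanese pencil, and that $(K^2,p_g,q)\ne(1,2,0)$. Then $R_5=R_1R_4+R_2R_3$.*

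*Proof.* Let $\xi$ be as in Section 3. By Lemma 3.2, $\beta=0$. By 3.4.2 with $\Omega=S$, each $\nu(s,t)$ is the principal part of an element of $H^0(\mathcal O_S(Z_0))=\mathbb C$. So $\nu=0$, and $\xi=0$ by 3.4.3. ∎

## 5. Degree five on surfaces with an Albanese pencil

In this section $S$ has an Albanese pencil $f:S\to B$. In particular $p_g\ge q\ge1$ and $K^2\ge2$. We prove the following.

**Proposition 5.1.** *If $R_5\ne R_1R_4+R_2R_3$, then $p_g=q=1$ and $K^2\le4$.*

We will compare two estimates for the number of conditions that a curve $Z$ imposes on $|2K|$. The lower bound rests on the next lemma. It is a form of a lemma of Konno and Mendes Lopes [KM], and we include the short proof.

**Lemma 5.2.** *Let $C\in|K|$, and let $D$ be a divisor with $0<D<C$. Then $h^0(\mathcal O_D)\le\frac12D\cdot(K-D)$.*

*Proof.* Put $c(D)=\frac12D\cdot(K-D)$. By $2$-connectedness $c(D)\ge1$, so we may assume that $h^0(\mathcal O_D)\ge2$. We use induction on the sum of the coefficients of $D$.

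There is a nonzero section $\sigma$ of $\mathcal O_D$ that vanishes on some reduced component of $D$. Let $A'$ be the largest effective divisor $\le D$ on which $\sigma$ vanishes, and put $A=D-A'$. Both $A$ and $A'$ are nonzero. By the exact sequence
$$0\to\mathcal O_A(-A')\to\mathcal O_D\to\mathcal O_{A'}\to0,$$
$\sigma$ is a section of $\mathcal O_A(-A')$. By the maximality of $A'$, it generates this sheaf at each generic point of $A$. So it gives an injection $\mathcal O_A\to\mathcal O_A(-A')$ whose cokernel has length $-A\cdot A'$. Therefore
$$h^0(\mathcal O_D)\le h^0(\mathcal O_A)-A\cdot A'+h^0(\mathcal O_{A'})\le c(A)+c(A')-A\cdot A'=c(D).\qquad∎$$

**Lemma 5.3.** *Let $Z+D\in|K|$, with $Z$ and $D$ effective and nonzero. Then*
$$h^0(2K)-h^0(2K-Z)\ \ge\ \begin{cases}K\cdot Z+1&\text{if $D$ is not vertical,}\\ K\cdot Z+1-q&\text{if $D$ is vertical.}\end{cases}$$

*Proof.* Let $\kappa\le q$ be the dimension of the kernel of $H^1(\mathcal O_S)\to H^1(\mathcal O_D)$. If a component of $D$ dominates $B$, then $\kappa=0$, because $H^1(\mathcal O_S)=f^*H^1(\mathcal O_B)$.

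We have $h^2(K+D)=0$ and $h^1(K+D)=h^1(-D)=h^0(\mathcal O_D)-1+\kappa$. By Riemann–Roch and Lemma 5.2,
$$h^0(K+D)\le\chi+\tfrac12D\cdot(K+D)+\tfrac12D\cdot(K-D)-1+\kappa=\chi+K\cdot D-1+\kappa .$$
The lemma follows, since $2K-Z\sim K+D$ and $h^0(2K)=\chi+K\cdot Z+K\cdot D$. ∎

**(5.4)** Now assume that the class $\xi$ of Section 3 is nonzero. Let $N$ be the span of the principal parts $\nu(s,t)$ of Lemma 3.4, and put $e=\dim N$. By 3.4.3 and (3.3.1),
$$1\le e\le q .$$

For $\mu\in N$, let $Z_\mu\le Z_0$ be the polar divisor of $\mu$. Let $Z\ne0$ be the smallest divisor that contains every $Z_\mu$. For each component $\Gamma$ of $Z$, the restriction of $\nu(s,t)\in H^0(\mathcal O_Z(Z))$ to $\mathcal O_\Gamma(Z)$ is a nonzero bilinear function of $(s,t)$. This has two consequences. First, $Z\cdot\Gamma\ge0$ for every such $\Gamma$, so $Z$ is nef. Second, $Z=Z_{\nu(s,t)}$ for general $s$ and $t$.

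**Lemma 5.5.** $h^0(2K)-h^0(2K-Z)\le2e$.

*Proof.* Choose $s,t$ with $Z=Z_{\nu(s,t)}$. The elements $u\in R_2$ with $\nu(s,u)=\nu(t,u)=0$ form a subspace of codimension at most $2e$. For such $u$, 3.4.1 gives $u\,\nu(s,t)=0$. This means that $u$ vanishes on the divisor $Z$. ∎

**Lemma 5.6.** *Let $\mu\in N$ satisfy $Z_\mu\cdot F\le1$. Then $\mu$ is the pull-back of a principal part on $B$. In particular $Z_\mu$ is a sum of full fibers of $f$.*

*Proof.* The forms $\beta(s,t)$ are pulled back from $B$. So they are $\bar\partial$-exact on $\Omega=f^{-1}(U)$ for any small disc $U\subset B$. By 3.4.2 and linearity, $\mu|_\Omega$ is the principal part of a meromorphic function $m$ on $\Omega$.

If $Z_\mu\cdot F=1$, then $m$ restricts to a function of degree one on a general fiber. This is impossible, since $g\ge2$. So $Z_\mu$ is vertical, and $m$ becomes holomorphic after multiplication by a nonzero holomorphic function pulled back from $U$. Since $f_*\mathcal O_S=\mathcal O_B$, the function $m$ is itself a pull-back. ∎

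**Lemma 5.7.** $K\cdot Z\ge2e$.

*Proof.* Suppose first that $Z$ is vertical. By Lemma 5.6, $Z=f^*\Delta$ for an effective divisor $\Delta$ on $B$, and $N$ embeds in $H^0(\mathcal O_B(\Delta)/\mathcal O_B)$. So $e\le\deg\Delta$, and $K\cdot Z=(2g-2)\deg\Delta\ge2e$.

Suppose now that $Z$ is not vertical. Then $Z\cdot F\ge2$ by Lemma 5.6. If $q\ge2$, Theorem 1.4 gives
$$K\cdot Z\ge(2q-2)\,Z\cdot F\ge4q-4\ge2q\ge2e .$$
If $q=1$, then $e=1$. Since $Z$ is nef, effective and nonzero, the Hodge index theorem gives $K\cdot Z>0$. If $K\cdot Z=1$, then $Z^2$ is odd, so $Z^2\ge1$. The Hodge index theorem would then give $K^2\le1$, which is false. ∎

**(5.8)** *Proof of Proposition 5.1.* Choose $\xi\ne0$ annihilating $R_1R_4+R_2R_3$, and keep the notation of (5.4). Since $Z\le Z_0$, we can write a canonical divisor as $Z+D$ with $D\ge0$. There are three cases.

*Case 1: $D$ is not vertical.* Lemmas 5.3, 5.5 and 5.7 give
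$$2e\ \ge\ K\cdot Z+1\ \ge\ 2e+1,$$
which is absurd.

*Case 2: $D=0$.* The whole canonical divisor is then fixed. So $p_g=1$, and hence $q=e=\chi=1$. Lemma 5.5 gives $K^2=h^0(2K)-h^0(K)\le2$.

*Case 3: $D$ is nonzero and vertical.* By Zariski's lemma, $(K-Z)^2=D^2\le0$. Together with Lemmas 5.3 and 5.5, this gives
$$K^2+Z^2\ \le\ 2K\cdot Z\ \le\ 4e+2q-2 .\tag{5.8.1}$$

Suppose that $q=1$. Then $e=1$, so $K\cdot Z\le2$ and $K^2\le4$. Moreover $K\cdot D=K^2-K\cdot Z\le K\cdot Z\le2$. If $p_g\ge2$, the moving part of $|K|$ is nonzero and vertical. Its general member is then the pull-back of a divisor that moves on the elliptic curve $B$, and such a divisor has degree at least $2$. This gives $K\cdot D\ge2K\cdot F\ge4$, a contradiction. So $p_g=q=1$ and $K^2\le4$, as required.

Suppose that $q\ge2$. Theorem 1.4 and (5.8.1) give
$$8(g-1)(q-1)\ \le\ 4e+2q-2\ \le\ 6q-2 .$$
This forces $g=2$ and $e\ge2$. In particular $Z\cdot F=K\cdot F=2$.

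We claim that $Z^2\ge2$. Suppose not, and let $\Gamma$ be a component of $Z$ that dominates $B$. Since $Z$ is nef, $Z\cdot\Gamma\le Z^2\le1$. The curve $\Gamma$ is not rational, so $h^0(\mathcal O_\Gamma(Z))\le1$. As $e\ge2$, some nonzero $\mu\in N$ restricts to zero in $\mathcal O_\Gamma(Z)$. Then $Z_\mu\le Z-\Gamma$, so $Z_\mu\cdot F\le1$. By Lemma 5.6, $Z_\mu$ contains a full fiber. Hence $Z^2\ge Z\cdot Z_\mu\ge Z\cdot F=2$, a contradiction. This proves the claim.

Now Theorem 1.4 and (5.8.1) give
$$8q-6\ \le\ K^2+Z^2\ \le\ 2K\cdot Z\ \le\ 6q-2 .$$
So $q=2$ and equality holds throughout. That is, $K^2=8$, $Z^2=2$ and $K\cdot Z=5$. This is impossible, because $K\cdot Z+Z^2$ is even. ∎

## 6. Generators and relations of the canonical ring

**Theorem 6.1.** *Let $S$ be a minimal complex surface of general type. Assume that $K^2\ge5$, or that $q>0$ and $p_g\ge2$. Then the canonical ring of $S$ is generated in degree $\le4$ and related in degree $\le8$.*

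**(6.1.1)** By (2.2), both bounds are attained by surfaces with $q=1$ and $K^2=4(h-1)$, for every $h\ge2$.

**(6.1.2)** *Proof of Theorem 6.1.* By Theorem 1.2, $|2K|$ is base-point-free. By hypothesis and Theorem 1.3, $K^2\ge4$, so $h^0(2K)\ge5$. We also have $K^2\ge q+2$. This is clear if $q\le2$, and otherwise $K^2\ge2p_g\ge2q\ge q+2$.

By Proposition 2.4, it remains to show that $R_5=R_1R_4+R_2R_3$. If $p_g=0$, this follows from Theorem 1.6. If $p_g>0$ and $S$ has no Albanese pencil, it follows from Proposition 4.1. If $S$ has an Albanese pencil, it follows from Proposition 5.1. ∎

**Corollary 6.2.** *Let $S$ be an irregular minimal surface of general type. If its canonical ring needs a generator of degree $\ge5$ or a relation of degree $\ge9$, then $p_g=q=1$ and $2\le K^2\le4$.*

*Proof.* By Theorem 6.1, $K^2\le4$ and $p_g\le1$. Now use $p_g\ge q\ge1$ and Theorem 1.3. ∎

**Corollary 6.3.** *The canonical ring of every complex surface of general type with $q\ge2$ is generated in degree $\le4$ and related in degree $\le8$.*

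*Proof.* The canonical ring and $q$ are birational invariants, so we may apply Corollary 6.2 to the minimal model. ∎

## 7. Open questions

**7.1.** Corollary 6.2 leaves three sets of invariants. By (2.3), a generator of degree $5$ is always needed when $p_g=q=1$ and $K^2=2$. We do not know whether one is ever needed when $p_g=q=1$ and $K^2=3$ or $4$.

The proof in (5.8) shows what such a surface must look like. It falls under Case 3, so its canonical curve is $Z+D$, where $D\ne0$ is vertical and $Z$ is nef with $K\cdot Z=2$. Parity and the Hodge index theorem then give $Z^2=0$ and $D^2=K^2-4$. In particular no generator of degree $5$ is needed if the canonical curve has no component in a fiber of the Albanese map.

**7.2.** For regular surfaces, Konno [K] relates the generators of degree $4$ to certain curves of low degree in the fixed part of $|K|$. In example (2.2) they come from a pencil of curves of genus $2$ contracted by the canonical map. Suppose that $S$ is irregular, that $K^2$ is large, and that $|2K|$ embeds the canonical model of $S$. Is $R$ then generated in degree $\le3$ and related in degree $\le6$?

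## References

[BHPV] W. Barth, K. Hulek, C. Peters & A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, Berlin, 2004.

[Be1] A. Beauville, *L'application canonique pour les surfaces de type général*, Invent. Math. **55** (1979) 121–140.

[Be2] A. Beauville, *L'inégalité $p_g\ge2q-4$ pour les surfaces de type général*, appendix to [D].

[Bo] E. Bombieri, *Canonical models of surfaces of general type*, Publ. Math. IHÉS **42** (1973) 171–219.

[Ca] F. Catanese, *On a class of surfaces of general type*, Algebraic Surfaces (C.I.M.E., 1977), Liguori, Naples, 1981, 269–284.

[CC] F. Catanese & C. Ciliberto, *Surfaces with $p_g=q=1$*, Problems in the Theory of Surfaces and their Classification, Sympos. Math. XXXII, Academic Press, 1991, 49–79.

[Ci] C. Ciliberto, *Sul grado dei generatori dell'anello canonico di una superficie di tipo generale*, Rend. Sem. Mat. Univ. Politec. Torino **41** (1983) 83–111.

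[D] O. Debarre, *Inégalités numériques pour les surfaces de type général*, Bull. Soc. Math. France **110** (1982) 319–346.

[F] P. Francia, *On the base points of the bicanonical system*, Problems in the Theory of Surfaces and their Classification, Sympos. Math. XXXII, Academic Press, 1991, 141–150.

[G1] M. Green, *The canonical ring of a variety of general type*, Duke Math. J. **49** (1982) 1087–1113.

[G2] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. **19** (1984) 125–171.

[K] K. Konno, *Relations in the canonical algebras on surfaces*, Rend. Sem. Mat. Univ. Padova **120** (2008) 227–261.

[KM] K. Konno & M. Mendes Lopes, *On a question of Miles Reid*, Manuscripta Math. **100** (1999) 81–86.

[ML] M. Mendes Lopes, *The degree of the generators of the canonical ring of surfaces of general type with $p_g=0$*, Arch. Math. **69** (1997) 435–440.

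[Mu] D. Mumford, *The canonical ring of an algebraic surface*, Ann. of Math. (2) **76** (1962) 612–615.

[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. (2) **127** (1988) 309–316.
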